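\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title[$L^p$-capacity and extinction]{$L^p$-capacity and the extinction of fast diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which non-negative initial data are driven to zero in finite time by the equation $\partial_tu=\Delta_su^m$ in $\R^n$, in the subcritical range. This covers the fast diffusion equation and the singular $s$-Laplace equation. With $p=1/(1-m(s-1))$, extinction occurs if and only if the mass of the datum on every compact set is at most a constant times the Riesz $L^p$-capacity of order $s$ of that set. The best constant is comparable to the $p$-th power of the extinction time. The same capacity governs the time at which a solution of finite mass becomes bounded near a point, and its null sets decide which finite measures are initial traces. These results rest on a pointwise bound for the solution by the Wolff potential of its datum. For $s=2$ we also give a necessary and sufficient condition for extinction on every non-parabolic Riemannian manifold.
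\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion equations whose diffusivity blows up where the solution or its gradient is small behave very differently from the heat equation (see, e.g., \cite{DH,HP,Vaz}). The standard model is the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta_su^m\quad\text{in }\R^n\times(0,\infty),\qquad u(0)=u_0\geq0,
\end{equation}
where $\Delta_sv=\operatorname{div}(|\nabla v|^{s-2}\nabla v)$, $1<s<n$, $m>0$ and $\sigma:=m(s-1)<1$. For $s=2$ this is the fast diffusion equation, and for $m=1$ it is the singular $s$-Laplace equation. We reserve the letters $p$ and $q$ for the H\"older conjugate exponents
\[
p=\frac1{1-\sigma},\qquad q=\frac1\sigma .
\]

A characteristic feature of \eqref{eq} is \emph{extinction}: a non-zero solution may vanish identically after a finite time $T(u_0)$. This happens only in the \emph{subcritical range} $sp<n$, which reads $m<(n-2)/n$ for $s=2$ and $s<2n/(n+1)$ for $m=1$. Even in that range it happens only for some data, and the problem is to say for which.

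Ph. B\'enilan and M. G. Crandall \cite{BC1}, for $s=2$, and M. A. Herrero and J. L. V\'azquez \cite{HV}, for $m=1$, showed that $u_0\in L^{n/(sp)}$ is sufficient. V\'azquez \cite{Vaz}, who studies the problem in detail, weakened this to the Marcinkiewicz condition $u_0\in L^{n/(sp),\infty}$. In the opposite direction, the local mass estimates of \cite{DH,HP} show that extinction forces the Morrey condition
\begin{equation}\label{morrey}
\int_{B(x,r)}u_0\leq C\,T(u_0)^p\,r^{n-sp}\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Further bounds for extinction times are in \cite{BIV,BV}. The Marcinkiewicz condition is not necessary and the Morrey condition is not sufficient (see Example \ref{ex}). To our knowledge no characterization was known, even for $s=2$.

Our starting point is a paper of A. Grigor'yan, L. F. Pessoa and A. G. Setti \cite{GPS}, which does not deal with nonlinear diffusion. They attach an $L^p$-capacity to the Green operator $G$ of a manifold, and use its dual description to show that it vanishes exactly when every positive superharmonic function in $L^q$ is constant. Now let $s=2$, and suppose that a solution of finite mass vanishes at time $T$. Integration in time gives $Gu_0=\int_0^Tu^m\,dt$, and this function lies in $L^q$. Extinction is thus a quantitative failure of the $L^q$-Liouville property, and one may expect the $L^p$-capacity to measure it.

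We show that it does so exactly, and for every $s$. Let $C_{s,p}$ be the $L^p$-capacity of the kernel $|x-y|^{s-n}$. Our main result, Theorem \ref{thm_ext}, states that for every non-negative $u_0\in L^1_{\rm loc}(\R^n)$
\begin{equation}\label{main}
T(u_0)^p\asymp\sup_{K\text{ compact}}\frac{1}{C_{s,p}(K)}\int_Ku_0 ,
\end{equation}
with constants depending only on $n,s,m$. In particular, extinction occurs if and only if the supremum is finite.

For $s\neq2$ there is no Green operator. Its role is taken by the estimate of Theorem \ref{thm_wolff},
\begin{equation}\label{wolff_intro}
u(x,t)^m\leq C\int_0^\infty\Big(\frac{1}{t\,r^{n-s}}\int_{B(x,r)}u_0\Big)^{\frac1{s-1}}\frac{dr}{r}.
\end{equation}
It is a parabolic counterpart of the estimate of T. Kilpel\"ainen and J. Mal\'y \cite{KM}, and it holds for all $\sigma<1$. Bounds by parabolic potentials were obtained in \cite{LSS} for $m=1$, outside the subcritical range.

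The method answers two further questions about that range. First, integrable data need not produce bounded solutions. Local boundedness is known when $u_0\in L^a_{\rm loc}$ with $a>n/(sp)$ \cite{BIV,BV,DH}, while for Marcinkiewicz data it may set in only after a delay \cite{Vaz}. Theorem \ref{thm_bdd} computes this delay, up to constants, for every integrable datum. Second, not every finite measure is an initial trace \cite{BF}. M. Pierre \cite{Pierre} found the admissible measures for $s=2$, whereas for $m=1$ the existence theorem of E. DiBenedetto and M. A. Herrero \cite{DH} for measure data requires $s>2n/(n+1)$. Theorem \ref{thm_trace} shows that, for all $s$ and $m$ with $sp<n$, the initial traces are the measures that do not charge sets of zero $C_{s,p}$-capacity.

Section \ref{sec_cap} contains the facts we need about capacities. They come from the elliptic theory, where the supremum in \eqref{main} decides the solvability of $-\Delta_sV=V^{1/m}+u_0$, by work of D. R. Adams and M. Pierre \cite{AP} and of N. C. Phuc and I. E. Verbitsky \cite{PV}. In Section \ref{sec_est} we prove \eqref{wolff_intro} and an estimate in the opposite direction. Section \ref{sec_ext} treats extinction, first in $\R^n$ and then, for $s=2$, on manifolds. Boundedness and initial traces are the subject of Section \ref{sec_bdd}. Appendix \ref{app} proves the chain rule behind the energy estimates.

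\section{$L^p$-capacity and nonlinear potentials}\label{sec_cap}

Unless stated otherwise, $C$ and the constants implicit in $\asymp$ depend only on $n,s,m$. All measures are non-negative Radon measures, and a function $f\geq0$ is identified with $f\,dx$. For a measure $\nu$ on $\R^n$ we set
\[
I_s\nu(x)=\int|x-y|^{s-n}d\nu(y),\qquad \cM_s\nu(x)=\sup_{r>0}r^{s-n}\nu(B(x,r)),
\]
\[
W\nu(x)=\int_0^\infty\big(r^{s-n}\nu(B(x,r))\big)^{\frac1{s-1}}\frac{dr}{r}.
\]
The operator $\cM_0$ is a multiple of the Hardy--Littlewood maximal operator.

\begin{definition}
For a compact set $K\subset\R^n$ let
\[
C_{s,p}(K)=\inf\{\|g\|_p^p\colon g\geq0,\ I_sg\geq1\text{ on }K\}.
\]
For $0\leq f\in L^1_{\rm loc}(\R^n)$ we denote by $[f]\in[0,\infty]$ the infimum of the numbers $A$ such that $\int_Kf\leq A\,C_{s,p}(K)$ for all compact $K$.
\end{definition}

Testing with a multiple of $\one_{B(x,r)}$ gives $C_{s,p}(\overline B(x,r))\leq Cr^{n-sp}$. If $I_sg\geq1$ on $K$, then $\nu(K)\leq\int g\,I_s\nu\,dx$. Hence
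\begin{equation}\label{dual}
\nu(K)\leq\|I_s\nu\|_q\,C_{s,p}(K)^{1/p}\qquad\text{whenever }I_s\nu\in L^q.
\end{equation}
The condition $sp<n$ is equivalent to $(n-s)q>n$, that is, to the $q$-integrability of the kernel at infinity.

We use two known results without proof.

\begin{theorem}[\cite{MW}; Sect.~3.6 in \cite{AH}; Prop.~5.1 in \cite{PV}]\label{thm_MW}
For every measure $\nu$,
\[
\int(I_s\nu)^q\,dx\asymp\int(\cM_s\nu)^q\,dx\asymp\int(W\nu)^{1/m}\,dx .
\]
\end{theorem}

\begin{theorem}[\cite{KM}; Thm.~2.1 in \cite{PV}]\label{thm_KM}
Let $\Omega$ be a ball, and let $0\leq f\in L^\infty(\Omega)$ be extended by zero. The solution $V\in W^{1,s}_0(\Omega)$ of $-\Delta_sV=f$ satisfies $V\leq C\,Wf$, with $C$ independent of $\Omega$.
\end{theorem}

The next two propositions are also known (cf.\ \cite{AH,PV}). We include the proofs because we need the dependence of the constants.

\begin{proposition}\label{prop_dual}
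Let $\cE(f)$ be the infimum of the numbers $A$ such that $\|I_s(f\one_K)\|_q^q\leq A\int_Kf$ for all compact $K$. Then
\[
[f]\leq\cE(f)^{p-1}\leq q^p\,[f].
\]
\end{proposition}
\begin{proof}
The first inequality is \eqref{dual} with $\nu=f\one_K$. For the second, let $[f]<\infty$, $\mu=f\,dx$, $g\geq0$ and $\|g\|_p=1$. Every compact subset of $\{I_sg>\lambda\}$ has capacity at most $\lambda^{-p}$, so $\mu(I_sg>\lambda)\leq[f]\lambda^{-p}$. Therefore
\[
\int g\,I_s(f\one_K)\,dx=\int_KI_sg\,d\mu\leq\int_0^\infty\min\{\mu(K),[f]\lambda^{-p}\}\,d\lambda=q\,[f]^{1/p}\mu(K)^{1/q}.
\]
It remains to take the supremum over $g$.
\end{proof}

\begin{proposition}\label{prop_iter}
If $[f]\leq1$, then $\Phi=(Wf)^{1/m}$ is locally integrable and $W\Phi\leq C\Phi^m$.
\end{proposition}
\begin{proof}
Fix $x$, write $B_r=B(x,r)$ and $s'=s/(s-1)$, and set
\[
\omega(r)=\int_r^\infty\Big(\rho^{s-n}\int_{B_\rho}f\Big)^{\frac1{s-1}}\frac{d\rho}{\rho}.
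\]
Since $\int_{B_\rho}f\leq C\rho^{n-sp}$, we have $\omega(r)\leq Cr^{-s'(p-1)}$, that is, $r^{s'}\omega(r)^{q-1}\leq C$. On $B_r$ we have $Wf\leq W(f\one_{B_{2r}})+C\omega(r)$. By Theorem \ref{thm_MW} and Proposition \ref{prop_dual},
\[
\int_{B_r}\Phi\leq C\int_{B_{2r}}f+Cr^n\omega(r)^{1/m}<\infty .
\]
It follows that $W\Phi(x)\leq C\,Wf(x)+C\int_0^\infty r^{s'-1}\omega^q\,dr$. Writing $\omega(r)^q=q\int_r^\infty\omega^{q-1}|\omega'|$ and using Fubini's theorem, we get
\[
\int_0^\infty r^{s'-1}\omega^q\,dr=\frac q{s'}\int_0^\infty r^{s'}\omega^{q-1}|\omega'|\,dr\leq C\int_0^\infty|\omega'|\,dr=C\,Wf(x).\qedhere
\]
\end{proof}

\section{Potential estimates for the solutions}\label{sec_est}

We first fix the notion of solution. Let $\Omega$ be a ball and $0\leq u_0\in L^\infty(\Omega)$. The equation in \eqref{eq} has a unique weak solution in $\Omega$ with datum $u_0$ such that
\[
u\in C([0,\infty);L^1(\Omega)),\quad 0\leq u\leq\|u_0\|_\infty,\quad v:=u^m\in L^s(0,\infty;W^{1,s}_0(\Omega)).
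\]
We extend it by zero and call it a \emph{Dirichlet solution}. Dirichlet solutions increase with the datum and with the ball, and those in a given ball form a contraction semigroup in $L^1$ (see \cite{BW,CW}). The letter $v$ always stands for $u^m$.

\begin{definition}
For $0\leq u_0\in L^1_{\rm loc}(\R^n)$, the solution $u(t)=S(t)u_0$ of \eqref{eq} is the increasing limit, as $j\to\infty$, of the Dirichlet solutions in $B(0,j)$ with data $\min\{u_0,j\}$.
\end{definition}

This is the usual minimal solution. It is the supremum of all Dirichlet solutions with data below $u_0$. Hence $S(t)$ preserves order, and it is a contraction semigroup on the non-negative functions of $L^1(\R^n)$. By homogeneity,
\begin{equation}\label{scal}
S(\lambda t)(\lambda^pu_0)=\lambda^pS(t)u_0\qquad(\lambda>0).
\end{equation}
Together with comparison, this gives the B\'enilan--Crandall inequality \cite{BC2}
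\begin{equation}\label{BC}
u(t_2)\leq(t_2/t_1)^p\,u(t_1)\qquad(0<t_1\leq t_2).
\end{equation}
Both \eqref{scal} and \eqref{BC} hold for Dirichlet solutions as well.

All our energy estimates come from the following chain rule, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_chain}
Let $u$ be a Dirichlet solution in $\Omega$. Let $\eta\geq0$ be Lipschitz, let $h\in W^{1,s}(\Omega)\cap L^\infty(\Omega)$, and let $H$ be monotone and locally Lipschitz. Assume that $\zeta=\eta H(v-h)$ belongs to $W^{1,s}_0(\Omega)$ for a.e.\ $t$. Then, for $0\leq t_1<t_2$,
\[
\Big[\int_\Omega\Psi(x,u)\,dx\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_\Omega|\nabla v|^{s-2}\nabla v\cdot\nabla\zeta ,
\]
where $\Psi(x,u)=\eta(x)\int_0^uH(\xi^m-h(x))\,d\xi$.
\end{lemma}

When $s=2$, the Green potential of $u(t)$ decreases in time. Our first goal is a substitute for this fact. It depends on the next lemma, which says that mass entering an initially empty ball cannot concentrate there.

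\begin{lemma}\label{lem_int}
Let $u$ be a Dirichlet solution whose datum vanishes on $B_R=B(x,R)$. Then
\[
\sup_{t>0}\|u(t)\|_{L^n(B_{R/2})}\leq CR^{1-n}\sup_{t>0}\int_{B_R}u(t).
\]
\end{lemma}
\begin{proof}
For $\ell>0$ the function $\ell^{-1}u(x+Ry,\ell^{1-\sigma}R^st)$ is again a Dirichlet solution. So we may assume that $R=1$ and that the supremum on the right equals $1$. Choose $a\geq1$ with $b:=m(a+s-1)\geq n$, and set
\[
\chi=\frac n{n-s},\qquad\vartheta=\frac{b-1}{b\chi-1},\qquad k=\frac s{1-\chi\vartheta}.
\]
Here $0<\chi\vartheta<1$, so $k>s$. Let $\eta$ be a cut-off function supported in $B_1$ and equal to $1$ on $B_{1/2}$.

We apply Lemma \ref{lem_chain} on $(0,t)$ with $\zeta=\eta^kv^a$. The left hand side is non-negative, because the datum vanishes on $B_1$. Young's inequality then gives
\[
\int_0^t\!\!\int\eta^kv^{a-1}|\nabla v|^s\leq C\int_0^t\!\!\int\eta^{k-s}u^b .
\]
Put $D(t)=\|\eta^ku(t)^b\|_\chi$, which is a bounded function of $t$. We use the Sobolev inequality for $(\eta^kv^{a+s-1})^{1/s}$, and then H\"older's inequality for the product $\eta^{k-s}u^b=(\eta^ku^b)^{\chi\vartheta}u^{1-\vartheta}$. This yields
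\[
\int_0^tD\leq C\int_0^t\!\!\int\eta^{k-s}u^b\leq C\int_0^tD^{\chi\vartheta}\leq\frac12\int_0^tD+Ct .
\]
Thus $\int_0^tD\leq Ct$. By \eqref{BC}, $D(t)\leq2^{pb}D(\tau)$ for $t/2\leq\tau\leq t$, and so $D(t)\leq C$. The claim follows because $b\chi\geq n$.
\end{proof}

We now compare, at every scale, with the solution that starts empty in the ball. This is modelled on the comparison with solutions of the homogeneous equation in elliptic potential estimates (cf.\ \cite{DM}).

\begin{proposition}\label{prop_mono}
Every Dirichlet solution satisfies $W(u(t))\leq C\,Wu_0$ for all $t>0$.
\end{proposition}
\begin{proof}
Fix $x$, write $B_r=B(x,r)$, and set
\[
\alpha(r)=r^{s-n}\sup_{t>0}\int_{B_r}u(t),\qquad\beta(r)=r^{s-n}\int_{B_r}u_0 .
\]
Let $\tilde u$ be the Dirichlet solution, in the same ball as $u$, with datum $u_0(1-\one_{B_r})$. Then $\tilde u\leq u$ and $\|u(t)-\tilde u(t)\|_1\leq\int_{B_r}u_0$. For $0<\theta\leq1/2$, H\"older's inequality and Lemma \ref{lem_int} give
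\[
\int_{B_{\theta r}}\tilde u(t)\leq C\theta^{n-1}\sup_{\tau>0}\int_{B_r}u(\tau).
\]
Hence $\alpha(\theta r)\leq C\theta^{s-1}\alpha(r)+\theta^{s-n}\beta(r)$. Fixing $\theta$ small enough, we obtain
\[
\alpha(\theta r)^{\frac1{s-1}}\leq\tfrac12\,\alpha(r)^{\frac1{s-1}}+C\beta(r)^{\frac1{s-1}} .
\]
Since $u$ is bounded and has bounded mass, $\alpha(r)=O(\min\{r^s,r^{s-n}\})$. So $\int_0^\infty\alpha^{1/(s-1)}dr/r$ is finite. Integrating the last inequality against $dr/r$ shows that this integral is at most $C\,Wu_0(x)$.
\end{proof}

The second ingredient is a barrier. It need not be a supersolution everywhere, but \eqref{BC} makes it one wherever the solution could exceed it.

\begin{proposition}\label{prop_barrier}
Let $u$ be a Dirichlet solution, $0<\tau\leq t_0$ and $k\geq0$. Then
\[
u(t_0+\tau)^m\leq(2^pk)^m+C\tau^{-\frac1{s-1}}\,W\big(u(t_0)\one_{\{u(t_0)>k\}}\big)\quad\text{a.e.}
\]
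\end{proposition}
\begin{proof}
Put $f=2^pu(t_0)\one_{\{u(t_0)>k\}}$. If $f=0$, the claim follows from \eqref{BC}. Otherwise let $V\in W^{1,s}_0(\Omega)$ solve $-\Delta_sV=f$. This function is bounded and positive in $\Omega$. For $\xi>t_0$ define
\[
\lambda(\xi)=\big(\sigma(\xi-t_0)\big)^{-\frac1{s-1}},\qquad h_\xi=(2^pk)^m+\lambda(\xi)V,\qquad\bar u(\xi)=h_\xi^{1/m}.
\]
Then
\begin{equation}\label{barrier}
-\Delta_sh_\xi=\lambda^{s-1}f,\qquad-\partial_\xi\bar u\leq-\frac{\lambda'}{m\lambda}\,\bar u=\lambda^{s-1}\bar u .
\end{equation}
For $t,\xi\in(t_0,t_0+\tau]$ set
\[
y(t,\xi)=\int_\Omega(u(t)-\bar u(\xi))_+\,dx,\qquad E(t,\xi)=\{x\in\Omega\colon u(t)>\bar u(\xi)\}.
\]

Fix $\xi$ and apply Lemma \ref{lem_chain} with $\eta=1$, $h=h_\xi$ and $H(r)=\min\{r_+/\delta,1\}$. This is allowed because $h_\xi\geq0$. Since $z\mapsto|z|^{s-2}z$ is monotone,
\[
\int_\Omega|\nabla v|^{s-2}\nabla v\cdot\nabla\zeta\geq\int_\Omega|\nabla h_\xi|^{s-2}\nabla h_\xi\cdot\nabla\zeta=\lambda(\xi)^{s-1}\int_\Omega f\zeta .
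\]
Letting $\delta\to0$ we get $\partial_ty\leq-\lambda(\xi)^{s-1}\int_Ef$ in the sense of distributions. For fixed $t$ the function $y$ is locally Lipschitz in $\xi$, and \eqref{barrier} gives $\partial_\xi y\leq\lambda(\xi)^{s-1}\int_E\bar u(\xi)$.

On $E(t,\xi)$ we have $2^pk\leq\bar u(\xi)<u(t)\leq2^pu(t_0)$, by \eqref{BC}. Thus $u(t_0)>k$ and $\bar u(\xi)<f$ on this set. It follows that $(\partial_t+\partial_\xi)y\leq0$. As $y$ is continuous, $y(t,t)$ is non-increasing.

Finally, $y(t,t)\to0$ as $t\downarrow t_0$, because $u$ is bounded and $\bar u(t)\to\infty$ in $\Omega$. Therefore $u(t_0+\tau)\leq\bar u(t_0+\tau)$, and Theorem \ref{thm_KM} completes the proof.
\end{proof}

\begin{theorem}\label{thm_wolff}
Let $0\leq u_0\in L^1_{\rm loc}(\R^n)$. For every $t>0$,
\begin{equation}\label{wolff}
S(t)u_0\leq C\,t^{-q}\,(Wu_0)^{1/m}\quad\text{a.e.}
\end{equation}
The same bound holds for every Dirichlet solution with datum below $u_0$.
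\end{theorem}
\begin{proof}
For a Dirichlet solution, combine Proposition \ref{prop_barrier}, taken with $k=0$ and $t_0=\tau=t/2$, and Proposition \ref{prop_mono}. Then pass to the increasing limit.
\end{proof}

We turn to the opposite estimate. Fix $\varepsilon\in(0,1]$, depending only on $\sigma$, such that $\gamma:=(1+\varepsilon)\sigma<1$. As in \cite{DH}, we control the flux by testing with a negative power of the solution. Having $\gamma<1$ will allow us to use the maximal theorem.

\begin{proposition}\label{prop_flux}
Let $0\leq u_0\in L^1(\R^n)$, $u(t)=S(t)u_0$ and $T>0$. For all $x$ and $r$,
\begin{equation}\label{flux}
\int_{B(x,r)}u_0\leq C\int_{B(x,4r)}u(T)+r^{n-s}F(x),
\end{equation}
where
\begin{equation}\label{F}
F=C\,T\Big[\cM_0\Big(\frac1T\int_0^Tu^\gamma dt\Big)\Big]^{\sigma/\gamma},\qquad\|F\|_q^q\leq C\,T^q\|u_0\|_1 .
\end{equation}
\end{proposition}
\begin{proof}
The bound on $\|F\|_q$ follows from the maximal theorem in $L^{1/\gamma}$, Jensen's inequality in $t$, and $\|u(t)\|_1\leq\|u_0\|_1$.

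By monotone convergence it suffices to prove \eqref{flux} for a Dirichlet solution in a ball containing $B_{4r}=B(x,4r)$. Let $L>0$ be any number with $\int_0^T\!\int_{B_{4r}}u^\gamma\leq Tr^nL^\gamma$, and set
\[
z=v+L^m,\qquad Q=\int_{B_{4r}}u(T)+Tr^{n-s}L^\sigma .
\]
Since $z^{(1+\varepsilon)(s-1)}\leq C(u^\gamma+L^\gamma)$ and $z\geq L^m$, we have
\begin{equation}\label{zz}
r^{-s}\int_0^T\!\!\int_{B_{4r}}z^{(1+\varepsilon)(s-1)}\leq CL^{\varepsilon\sigma}Q,\qquad
r^{-s}\int_0^T\!\!\int_{B_{4r}}z^{s-1-\varepsilon}\leq CL^{-\varepsilon m}Q .
\end{equation}
Apply Lemma \ref{lem_chain} with $\zeta=\eta^sz^{-\varepsilon}$, where $\eta$ is a cut-off function between $B_{2r}$ and $B_{4r}$. In this case $0\leq\Psi(x,u)\leq L^{-\varepsilon m}u\,\one_{B_{4r}}$. Young's inequality and the second bound in \eqref{zz} give
\[
\int_0^T\!\!\int_{B_{2r}}|\nabla v|^sz^{-1-\varepsilon}\leq CL^{-\varepsilon m}Q .
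\]
By H\"older's inequality and the first bound in \eqref{zz},
\[
\frac1r\int_0^T\!\!\int_{B_{2r}}|\nabla v|^{s-1}\leq C(L^{-\varepsilon m}Q)^{\frac{s-1}s}(L^{\varepsilon\sigma}Q)^{\frac1s}=CQ .
\]
Testing the equation with a cut-off function between $B_r$ and $B_{2r}$ now gives $\int_{B_r}u_0\leq CQ$. Taking the infimum over $L$ proves \eqref{flux}.
\end{proof}

\section{$L^p$-capacity and the extinction property}\label{sec_ext}

The \emph{extinction time} of $u_0$ is $T(u_0)=\inf\{t>0\colon S(t)u_0=0\}$, with $\inf\emptyset=\infty$. By \eqref{BC} the solution vanishes at all later times, and by \eqref{scal} we have $T(\lambda^pu_0)=\lambda T(u_0)$.

\begin{theorem}\label{thm_ext}
Let $sp<n$. For every $0\leq u_0\in L^1_{\rm loc}(\R^n)$,
\[
C^{-1}[u_0]\leq T(u_0)^p\leq C\,[u_0].
\]
In particular, the solution of \eqref{eq} vanishes in finite time if and only if $[u_0]<\infty$.
\end{theorem}
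\begin{proof}
Let $T(u_0)<T<\infty$, let $K$ be compact, and put $f=u_0\one_K$. By comparison $S(T)f=0$. Proposition \ref{prop_flux}, applied to $f$, then gives $\cM_sf\leq F$. By Theorem \ref{thm_MW} and \eqref{F},
\begin{equation}\label{energy}
\|I_sf\|_q^q\leq C\,T^q\int_Ku_0 .
\end{equation}
Hence $\cE(u_0)\leq CT^q$, and Proposition \ref{prop_dual} yields $[u_0]\leq CT^p$.

For the upper bound we may assume, by scaling, that $[u_0]\leq1$. Put $\Phi=(Wu_0)^{1/m}$, and let $u$ be a Dirichlet solution with datum below $u_0$. By Theorem \ref{thm_wolff} there is $t_0=t_0(n,s,m)$ such that $u(t_0)\leq\Phi$. The same theorem, started at time $t$, and Proposition \ref{prop_iter} show that for all $\delta,\tau>0$
\begin{equation}\label{step}
u(t)\leq\delta\Phi\quad\Longrightarrow\quad u(t+\tau)\leq C_1(\delta/\tau)^q\,\Phi ,
\end{equation}
with $C_1=C_1(n,s,m)$. Define
\[
t_{j+1}=t_j+(2C_1)^\sigma2^{-j(1-\sigma)}\qquad(j\geq0).
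\]
By \eqref{step} and induction, $u(t_j)\leq2^{-j}\Phi$. The times $t_j$ increase to a finite limit $t_\infty$ that depends only on $n,s,m$. Since $\Phi$ is finite a.e., \eqref{BC} gives $u(t_\infty)=0$. This holds for all such $u$, so $T(u_0)\leq t_\infty$.
\end{proof}

\begin{remark}
The proof of \eqref{energy} does not use $sp<n$. If $sp\geq n$, no non-zero potential $I_sf$ lies in $L^q$, so no non-zero solution vanishes. If $sp<n$, the Sobolev inequality gives $|K|^{1-sp/n}\leq C\,C_{s,p}(K)$. Thus $[u_0]$ is controlled by the norm of $u_0$ in $L^{n/(sp),\infty}$, and Theorem \ref{thm_ext} contains the sufficient conditions of \cite{BC1,HV,Vaz}, apart from the values of the constants. Taking $K$ to be a ball recovers \eqref{morrey}.
\end{remark}

The functional $[\,\cdot\,]$ is countably subadditive. Although the equation is nonlinear, the data that lead to extinction therefore form a convex cone.

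\begin{corollary}
If $sp<n$ and $u_0=\sum_jf_j\in L^1_{\rm loc}$ with $f_j\geq0$, then $T(u_0)^p\leq C\sum_jT(f_j)^p$.
\end{corollary}

The next example shows that the capacity cannot be replaced by either of the classical conditions.

\begin{example}\label{ex}
Let $sp<n$.

(a) Let $u_0=\sum_{j\geq1}\one_{B(x_j,1)}$ with $|x_j|=4^j$. Then $\int_{B(x,r)}u_0\leq C\min\{r^n,\log(2+r)\}$. For integrable $0\leq f\leq u_0$, Wolff's inequality \cite[Sect.~4.5]{AH} gives
\[
\|I_sf\|_q^q\leq C\int f(x)\int_0^\infty\Big(r^{sp-n}\int_{B(x,r)}f\Big)^{q-1}\frac{dr}r\,dx\leq C\|f\|_1 .
\]
So $T(u_0)<\infty$, although $u_0\notin L^{n/(sp),\infty}$. The indicator of a half-space has the same distribution function and an infinite extinction time. Hence no rearrangement invariant condition characterizes extinction.

(b) Let $\Sigma$ be a compact Ahlfors regular set of dimension $n-sp$, and let $\Sigma_\delta$ be its closed $\delta$-neighborhood. The functions $f_\delta=\delta^{-sp}\one_{\Sigma_\delta}$ satisfy $\int_{B(x,r)}f_\delta\leq C_\Sigma r^{n-sp}$, and their masses stay bounded below as $\delta\to0$. Since $\Sigma$ has finite $(n-sp)$-dimensional measure, $C_{s,p}(\Sigma)=0$ by \cite[Sect.~5.1]{AH}. Therefore $C_{s,p}(\Sigma_\delta)\to0$ and $[f_\delta]\to\infty$. Choose $\delta_j\leq1$ with $[f_{\delta_j}]\geq4^j$. Then $u_0=\sum_j2^{-j}f_{\delta_j}$ has compact support and satisfies the Morrey condition, but $T(u_0)=\infty$.
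\end{example}

For the rest of this section let $s=2$ and $0<m<1$, so that $q=1/m$. Let $M$ be a connected non-parabolic Riemannian manifold, possibly incomplete. Denote by $G$ its Green operator and by $C_p$ the capacity of \cite{GPS}, defined like $C_{s,p}$ with $G$ in place of $I_s$. Dirichlet solutions, $S(t)$ and $T(u_0)$ are defined through an exhaustion by smooth pre-compact domains. Sufficient conditions for extinction, based on Sobolev and Poincar\'e inequalities, are given in \cite{BGV}.

The condition below is the one found by H. Brezis and X. Cabr\'e \cite{BCa} and by N. J. Kalton and I. E. Verbitsky \cite{KV} for superlinear elliptic equations. The idea of combining the Green operator with \eqref{BC}, as in \eqref{lin} below, is due to M. Bonforte and J. L. V\'azquez; see \cite{BII} for the fast diffusion case.

\begin{theorem}\label{thm_mfd}
Let $0\leq u_0\in L^1_{\rm loc}(M)$ be non-zero and let $w=Gu_0$. Let $\kappa$ be the least constant such that $G(w^q)\leq\kappa w$, with $\kappa=\infty$ if there is none or if $w\equiv\infty$. Then
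\[
\kappa\leq T(u_0)^q\leq C(m)\,\kappa .
\]
If $T(u_0)<\infty$, then also $\int_Ku_0\leq T(u_0)^p\,C_p(K)$ for all compact $K$. In particular, extinction never occurs on a manifold that is $L^p$-parabolic in the sense of \cite{GPS}.
\end{theorem}
\begin{proof}
Let $u$ be a Dirichlet solution in $\Omega$ with datum $f\leq u_0$, and let $G^\Omega$ be the Green operator of $\Omega$. Integrating the equation in time gives
\begin{equation}\label{green}
G^\Omega f-G^\Omega u(t)=\int_0^tu^m\,d\tau .
\end{equation}

Let $T(u_0)<T<\infty$. By \eqref{green} and Jensen's inequality, $(G^\Omega f)^q\leq T^{q-1}\int_0^Tu\,dt$. Both $G^\Omega u(t)$ and $\|u(t)\|_1$ are non-increasing, and so
\begin{equation}\label{two}
G^\Omega\big((G^\Omega f)^q\big)\leq T^q\,G^\Omega f,\qquad\|G^\Omega f\|_q^q\leq T^q\|f\|_1 .
\end{equation}
Fix a small closed ball $B$ and put $a=\min_BG^\Omega f$. The first inequality in \eqref{two} gives $a^q\min_BG^\Omega\one_B\leq T^qa$. Hence $a$ stays bounded as $\Omega\uparrow M$ and $f\uparrow u_0$, and by compactness $w$ is finite somewhere in $B$. Monotone convergence now gives $\kappa\leq T^q$. The second inequality in \eqref{two} gives $\|G(u_0\one_K)\|_q^q\leq T^q\int_Ku_0$, and the capacity bound follows as in \eqref{dual}.

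Conversely, let $\kappa<\infty$. By \eqref{scal} we may assume that $\kappa=1$. From \eqref{BC} and $pm+1=p$ we get $\int_0^tu^m\,d\tau\geq(t/p)\,u(t)^m$. So \eqref{green} implies
\begin{equation}\label{lin}
u(t)\leq(p/t)^q\,(Gf)^q .
\end{equation}
The function $\Phi=w^q$ is finite a.e. By \eqref{lin}, $u(t_0)\leq\Phi$ for $t_0=p$, and \eqref{step} holds with $C_1=p^q$. The iteration in the proof of Theorem \ref{thm_ext} gives $T(u_0)\leq C(m)$.
\end{proof}

\section{A capacitary approach to boundedness and to initial traces}\label{sec_bdd}

We return to $\R^n$ and to general $s$, and assume that $sp<n$. For $x_0\in\R^n$, let $T(u_0,x_0)$ be the infimum of the times $t>0$ at which $S(t)u_0$ is essentially bounded near $x_0$. By \eqref{BC} the solution stays bounded near $x_0$ at later times. We also set
\[
[u_0]_{x_0}=\lim_{r\to0}\,[u_0\one_{B(x_0,r)}].
\]

\begin{theorem}\label{thm_bdd}
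For every $0\leq u_0\in L^1(\R^n)$ and every $x_0\in\R^n$,
\[
C^{-1}[u_0]_{x_0}\leq T(u_0,x_0)^p\leq C\,[u_0]_{x_0}.
\]
In particular, $S(t)u_0$ is locally bounded for all $t>0$ if and only if $[u_0]_x=0$ for all $x$.
\end{theorem}
\begin{proof}
Write $B_r=B(x_0,r)$. Suppose first that $S(T)u_0\leq k$ on $B_R$. Let $0<\delta\leq\rho\leq R/6$, let $K\subset\overline B_\delta$ be compact, and put $f=u_0\one_K$ and $g=\one_{B_R}S(T)f$. Then $g\leq k$ and $\|g\|_1\leq\|f\|_1$.

Consider a ball $B(x,r)$ that meets $K$. If $r\leq\rho$, then $B(x,4r)\subset B_R$, and we apply Proposition \ref{prop_flux} to $f$. If $r>\rho$, then $3r\geq\rho+|x-x_0|$. The two cases together give
\[
\cM_sf(x)\leq F(x)+C\rho^s\cM_0g(x)+C\|f\|_1(\rho+|x-x_0|)^{s-n}.
\]
We integrate the $q$-th power, using \eqref{F}, the maximal theorem and $(n-s)q>n$. By Theorem \ref{thm_MW},
\[
\cE(u_0\one_{B_\delta})\leq CT^q+C\rho^{sq}k^{q-1}+C\rho^{n-(n-s)q}\Big(\int_{B_\delta}u_0\Big)^{q-1}.
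\]
Let $\delta\to0$ and then $\rho\to0$. Proposition \ref{prop_dual} gives $[u_0]_{x_0}\leq CT^p$.

For the upper bound it suffices, by \eqref{scal}, to show that $[u_0\one_{B_{2R}}]\leq1$ implies $T(u_0,x_0)\leq C$. Put $\Phi=(W(u_0\one_{B_{2R}}))^{1/m}$. For a number $t_*\geq1$ to be chosen, and for $j\geq1$, set
\[
R_j=(1+2^{-j})R,\qquad t_j=(2-2^{1-j})\,t_* .
\]
Let $u$ be a Dirichlet solution with datum below $u_0$. We construct numbers $\delta_j$ and $A_j$, independent of $u$, such that
\begin{equation}\label{ind}
u(t_j)\leq\delta_j\Phi+A_j\quad\text{on }B_{R_j}.
\end{equation}
Since $\|u(t)\|_1\leq\|u_0\|_1$, the radii larger than $d$ contribute at most $C(d^{s-n}\|u_0\|_1)^{1/(s-1)}$ to $W(u(t))$, for every $t\geq0$. With $d=R/2$, Theorem \ref{thm_wolff} therefore gives \eqref{ind} for $j=1$, with $\delta_1=C_2t_*^{-q}$ and a finite $A_1$.

Assume \eqref{ind} for some $j$. Then $u(t_j)\one_{\{u(t_j)>2A_j\}}\leq2\delta_j\Phi$ on $B_{R_j}$. We apply Proposition \ref{prop_barrier} at time $t_j$, with $k=2A_j$ and $\tau=2^{-j}t_*$. At points of $B_{R_{j+1}}$ we split the Wolff potential at $d=2^{-j-1}R$, and use Proposition \ref{prop_iter} for the small radii. This gives \eqref{ind} for $j+1$, with
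\[
\delta_{j+1}=C_2\big(2^j\delta_j/t_*\big)^q,\qquad A_{j+1}=C_2A_j+C_2\big(2^{j(1+n-s)}R^{s-n}\|u_0\|_1\big)^q ,
\]
provided $C_2=C_2(n,s,m)$ is large enough.

It follows that $A_j\leq A\Lambda^j$ with $A<\infty$ and $\Lambda=\Lambda(n,s,m)\geq2$. Choose $0<\theta\leq\Lambda^{-n}$ with $(2\theta)^q\leq\theta$, and then $t_*$ with $C_2t_*^{-q}\leq\theta$. These choices depend only on $n,s,m$, and by induction $\delta_j\leq\theta^j$. From \eqref{BC} and \eqref{ind},
\[
u(2t_*)\leq2^p\inf_{j\geq1}\big(\Lambda^{-nj}\Phi+A\Lambda^j\big)\leq2^p\big(1+A\Lambda(1+\Phi)^{1/n}\big)\quad\text{on }B_R .
\]
As $\Phi\in L^1_{\rm loc}$, the functions $u(2t_*)$ are bounded in $L^n(B_R)$, uniformly in $u$. They are also bounded in $L^1(\R^n)$. By H\"older's inequality and $s>1$, $W(u(2t_*))$ is uniformly bounded on $B_{R/2}$. By Theorem \ref{thm_wolff}, so is $u(3t_*)$. Hence $T(u_0,x_0)\leq3t_*$.
\end{proof}

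Our last result concerns measure data.

\begin{definition}
A finite measure $\mu$ is an \emph{initial trace} if there are non-negative functions $u(t)$, $t>0$, bounded in $L^1(\R^n)$, such that $u(t+\tau)=S(t)u(\tau)$ for all $t,\tau>0$, and $u(t)\to\mu$ in the sense of distributions as $t\to0$.
\end{definition}

We need a theorem of D. Feyel and A. de La Pradelle \cite{FP} (see also \cite{BP} and \cite[Sect.~2]{BNV}). If a finite measure $\mu$ vanishes on compact sets of zero $C_{s,p}$-capacity, then it is the limit in total variation of an increasing sequence of compactly supported measures $\mu_j$ with $I_s\mu_j\in L^q$. The result is usually stated for Bessel potentials. Since $sp<n$, the Bessel and Riesz kernels have the same null sets and the same compactly supported measures with potential in $L^q$.

\begin{theorem}\label{thm_trace}
A finite measure $\mu$ is an initial trace if and only if $\mu(K)=0$ for every compact set $K$ with $C_{s,p}(K)=0$.
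\end{theorem}
\begin{proof}
Let $\mu$ be the initial trace of $u$. Apply Proposition \ref{prop_flux} to the datum $u(\tau)$, with $0<\tau<1$ and $T=1$. We bound $u(1+\tau)$ by $2^pu(1)$ and the time integral in \eqref{F} by $\int_0^2u^\gamma dt$, and let $\tau\to0$. This yields a constant $C_0$ and a function $F\in L^q$ such that
\begin{equation}\label{mu}
\mu(B(x,r))\leq C_0\int_{B(x,4r)}u(1)+r^{n-s}F(x)\qquad\text{for all }x,r .
\end{equation}

Let $K$ be compact with $C_{s,p}(K)=0$. By \eqref{dual} with $\nu=\one_K$, it has Lebesgue measure zero. Fix $\delta>0$ and put $A=4\cdot20^{n-s}C_0$. Call a ball $B(x,r)$ \emph{bad} if it meets $K$, $r<\delta$, and
\[
\mu(B(x,20r))\leq A\int_{B(x,4r)}u(1).
\]
Let $O$ be the union of the bad balls. Vitali's lemma, applied to the balls $B(x,4r)$, gives
\begin{equation}\label{O}
\mu(O)\leq A\int_{\{\operatorname{dist}(\cdot,K)<5\delta\}}u(1).
\end{equation}

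Let $\nu$ be the restriction of $\mu$ to $K\setminus O$. We claim that $\cM_s\nu\in L^q$. Suppose that $\nu(B(x,r_0))>0$. Put $\beta(r)=r^{s-n}\mu(B(x,r))$, and choose $r\geq r_0$ with $2\beta(r)\geq\sup_{\rho\geq r_0}\beta(\rho)$. Then
\[
\mu(B(x,20r))\leq2\cdot20^{n-s}\mu(B(x,r)).
\]
The ball $B(x,r)$ meets $K\setminus O$, so it is not bad. If $r<\delta$, it follows that the first term on the right of \eqref{mu} is at most $\frac12\mu(B(x,r))$, whence $\beta(r)\leq2F(x)$. If $r\geq\delta$, then $\beta(r)\leq\mu(\R^n)\max\{\delta,\operatorname{dist}(x,K)\}^{s-n}$. Both bounds lie in $L^q$ and $\beta(r_0)\leq2\beta(r)$, so the claim holds. By Theorem \ref{thm_MW} and \eqref{dual}, $\nu=0$. Hence $\mu(K)\leq\mu(O)$, and the right hand side of \eqref{O} tends to zero with $\delta$.

For the converse we first record three estimates for $u(t)=S(t)f$, where $0\leq f\in L^1$. By \eqref{scal} and the contraction property,
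\begin{equation}\label{time}
\|u(t_2)-u(t_1)\|_1\leq2\big((t_2/t_1)^p-1\big)\|f\|_1\qquad(0<t_1\leq t_2).
\end{equation}
For the approximating Dirichlet solutions, Lemma \ref{lem_chain} with $\zeta=1-(1+v)^{-\varepsilon}$ gives
\[
\int_0^\infty\!\!\int|\nabla v|^s(1+v)^{-1-\varepsilon}\leq\varepsilon^{-1}\|f\|_1 .
\]
Since $\gamma<1$, H\"older's inequality then bounds $\int_0^t\int_B|\nabla v|^{s-1}$ by a multiple of $t^{1/s}$ on every ball $B$. Passing to the limit, we obtain
\begin{equation}\label{space}
\int_0^\infty\!\!\int\Big|\nabla\frac v{1+v}\Big|^s\leq C\|f\|_1,\qquad\Big|\int\varphi\,(u(t)-f)\Big|\leq C_\varphi\,t^{1/s}
\end{equation}
for $\varphi\in C^\infty_c(\R^n)$, where $C_\varphi$ depends on $f$ only through a bound for $\|f\|_1$.

Now let $\mu$ vanish on compact sets of zero capacity. For $\delta>0$ put
\[
\mu^\delta(x)=\frac{\mu(B(x,\delta))}{|B(0,\delta)|},\qquad u^\delta(t)=S(t)\mu^\delta .
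\]
We claim that, for each $t>0$, the family $\{u^\delta(t)\}_{\delta>0}$ is pre-compact in $L^1$. By the theorem of Feyel and de La Pradelle and the contraction property, it is enough to prove this when $I_s\mu\in L^q$.

We have $\mu^\delta(B(x,r))\leq\mu(B(x,2r))$ for $r\geq\delta$, and $\mu^\delta(B(x,r))\leq(r/\delta)^n\mu(B(x,2\delta))$ for $r<\delta$. Thus $W\mu^\delta\leq C\,W\mu$. By Theorems \ref{thm_wolff} and \ref{thm_MW},
\[
u^\delta(\tau)\leq C\,t^{-q}(W\mu)^{1/m}\in L^1\qquad\text{for all }\tau\geq t .
\]
Given $0<h<t$, the first bound in \eqref{space} provides times $\tau_\delta\in(t,t+h)$ at which the gradients of $v^\delta/(1+v^\delta)$ are bounded in $L^s$, uniformly in $\delta$. By Rellich's theorem and dominated convergence, $\{u^\delta(\tau_\delta)\}$ is pre-compact in $L^1$. By \eqref{time}, $\|u^\delta(\tau_\delta)-u^\delta(t)\|_1\leq C\mu(\R^n)\,h/t$. As $h$ is arbitrary, the claim follows.

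By \eqref{time} and the Arzel\`a--Ascoli theorem, there is a sequence $\delta\to0$ along which $u^\delta(t)\to u(t)$ in $L^1$ for every $t>0$. The limit satisfies $u(t+\tau)=S(t)u(\tau)$. The second bound in \eqref{space} shows that its initial trace is $\mu$.
\end{proof}

\begin{remark}
We do not address uniqueness for measure data, or initial traces in the borderline case $sp=n$. The constants in Theorems \ref{thm_ext} and \ref{thm_bdd} are not optimal.
\end{remark}

\appendix
\section{}\label{app}

We prove Lemma \ref{lem_chain} by the convexity argument of H. W. Alt and S. Luckhaus \cite{AL}.

\begin{proof}[Proof of Lemma \ref{lem_chain}]
Changing the sign of $H$ if necessary, we may assume that it is non-decreasing. Then $\Psi(x,\cdot)$ is convex, and for $\delta>0$
\[
\zeta(t)\big(u(t+\delta)-u(t)\big)\leq\Psi(x,u(t+\delta))-\Psi(x,u(t))\leq\zeta(t+\delta)\big(u(t+\delta)-u(t)\big).
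\]
Put $X=|\nabla v|^{s-2}\nabla v$ and $X_\delta(t)=\delta^{-1}\int_t^{t+\delta}X\,d\tau$. By the equation,
\[
\frac1\delta\int_\Omega\big(u(t+\delta)-u(t)\big)\varphi=-\int_\Omega X_\delta(t)\cdot\nabla\varphi\qquad\text{for all }\varphi\in W^{1,s}_0(\Omega)\cap L^\infty(\Omega).
\]
Divide the two inequalities by $\delta$ and integrate over $\Omega\times(t_1,t_2)$. As $\delta\to0$, we have $X_\delta\to X$ in $L^{s/(s-1)}$ and $\nabla\zeta(\cdot+\delta)\to\nabla\zeta$ in $L^s$. Hence both outer terms tend to $-\int_{t_1}^{t_2}\int_\Omega X\cdot\nabla\zeta$. The middle term tends to $[\int_\Omega\Psi(x,u)\,dx]_{t_1}^{t_2}$, because $u$ is bounded and continuous with values in $L^1(\Omega)$.
\end{proof}

\end{document}
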